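\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dE}{\mathrm{d}_E}
\newcommand{\diam}{\mathrm{diam}_E(\mathcal W_N)}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\len}{\operatorname{len}}
\newcommand{\disp}{\operatorname{disp}}
\newtheorem{introtheorem}{Theorem}
\newtheorem{introcorollary}[introtheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Edit distance exponents for substitutions\\ and Berstel's Thue--Morse problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Berstel asked in 2006 for the length $a(n)$ of a longest common subsequence of the $n$th Thue--Morse word and its complement. We determine the number of omitted letters up to a constant factor:
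\[
2^n-a(n)\ \asymp\ \sqrt n\;2^{\,n-\sqrt{2n\log_23}}\,.
\]
It follows that $a(n)$ satisfies no linear recurrence with polynomial coefficients.

We also characterize the primitive aperiodic substitutions whose words of length $N$ have edit diameter $O(N^{1-c})$ for some $c>0$: they are exactly those whose self-similar tiling flow has pure discrete spectrum. For all others the edit-distance exponent equals $1$, and if their Perron eigenvalue is a Pisot number, the diameter is $N\exp(-\Theta(\sqrt{\log N}))$.
\end{abstract}

\section{Introduction}

In the theory of Kakutani equivalence, developed by Feldman \cite{feldman}, Katok \cite{katok} and Ornstein, Rudolph and Weiss \cite{orw}, orbits are compared through the longest common subsequences of their codings. All primitive aperiodic substitution systems lie in one equivalence class, and two long words of equal length from such a system share almost all of their letters. This paper is about the number of letters that they fail to share.

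For words $w,\tilde w$ of length $N$, the \textbf{edit distance} $\dE(w,\tilde w)$ is $N$ minus the length of a longest common subsequence. Given a substitution $\sigma$ on a finite alphabet, let $\mathcal W_N$ consist of the words of length $N$ that occur in some $\sigma^n(a)$, and write $\diam$ for the largest edit distance between two of them.

The Thue--Morse substitution is $\mu(0)=01$, $\mu(1)=10$. Its fixed point is $t=t_0t_1\ldots$, where $t_i$ is the binary digit sum of $i$ modulo $2$. We write $\bar t$ for the complement of $t$. Berstel \cite{berstel} asked for the length
\[
a(n)\ :=\ 2^n-\dE(\mu^n(0),\mu^n(1))\,.
\]
Blikstad \cite{blikstad} proved that $2^n-a(n)=o(2^n)$. In the other direction, Best and Peres \cite{bpsub} proved that $\diam\ge\sqrt{N/6}-1$ for $\mu$. To our knowledge, every exponent in $[1/2,1]$ has remained possible for this diameter. Our first theorem gives the order of growth of both quantities. We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

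\begin{introtheorem}\label{thm:tm}
For the Thue--Morse substitution and $N\ge2$,
\[
\dE\bigl(t[0,N),\bar t[0,N)\bigr)\ \asymp\ \diam\ \asymp\ N\sqrt{\log N}\,\exp\bigl(-\sqrt{2\log3\,\log N}\bigr)\,.
\]
In particular, $2^n-a(n)\asymp\sqrt n\,2^{\,n-\sqrt{2n\log_23}}$.
\end{introtheorem}

We do not give an exact formula for $a(n)$. The theorem does rule out formulas of the most common kinds.

\begin{introcorollary}\label{cor:holonomic}
The sequence $a(n)$ satisfies no nontrivial linear recurrence with polynomial coefficients. In particular, its generating function is not algebraic.
\end{introcorollary}

\subsection{General primitive substitutions}

Let $\sigma$ be primitive and aperiodic, with Perron eigenvalue $\theta$. Replacing letters by intervals, with lengths given by a Perron eigenvector, turns the sequences generated by $\sigma$ into tilings of $\R$. Translation of these tilings is the \textbf{self-similar flow} of $\sigma$; it is uniquely ergodic. Our second theorem says that the spectrum of this flow decides whether the edit-distance exponent is less than $1$. We count the integers $2,3,\ldots$ as Pisot numbers.

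\begin{introtheorem}\label{thm:general}
Let $\sigma$ be a primitive aperiodic substitution. There are $c,C>0$ such that the following hold for all large $N$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If the self-similar flow has pure discrete spectrum, then $\diam\le N^{1-c}$.
\item If it does not, then
\[
\lim_{N\to\infty}\frac{\log\diam}{\log N}\ =\ 1\,.
\]
\item If it does not and $\theta$ is a Pisot number, then
\[
Ne^{-C\sqrt{\log N}}\ \le\ \diam\ \le\ Ne^{-c\sqrt{\log N}}\,.
\]
\item In every case, $\diam\le CN\log\log N/\log N$.
\end{enumerate}
\end{introtheorem}

For two classical families, the criterion can be stated for the subshift itself.

\begin{introcorollary}\label{cor:subshift}
Let $\sigma$ be primitive and aperiodic. Suppose that $\sigma$ has constant length, or that all eigenvalues of its matrix other than $\theta$ have modulus less than $1$. If the subshift of $\sigma$ has pure discrete spectrum, then $\diam=O(N^{1-c})$ for some $c>0$. Otherwise $\diam=N\exp(-\Theta(\sqrt{\log N}))$.
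\end{introcorollary}

\subsection{Related work}

Best and Peres \cite{bpsub} proved the bound $O(N/\sqrt{\log N})$ for all primitive substitutions, which Theorem~\ref{thm:general}(d) improves, and a stronger bound for constant length. The recursive shifting behind our upper bounds comes from \cite{blikstad,bpsub}, and we claim no novelty for the upper bound in Theorem~\ref{thm:general}(c) in the constant-length case. The main contribution here is the lower bounds.

These start from the method of Best and Peres for irrational rotations \cite{bprot}. A matching with few deletions has a shift of small total variation, and it leaves most intervals \emph{clean}, that is, matched by a single translation. One then bounds the edit distance from below by finding many disjoint intervals that no available shift can make clean. In \cite{bprot} this is done at one continued-fraction scale at a time. We turn it into an induction over all scales, in which each obstructed interval contains many smaller ones. Induction over scales for edit distance goes back to Feldman \cite{feldman}.

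Our notion of merging is a quantitative form of Solomyak's overlap coincidence \cite{solomyak}, which extends Dekking's coincidence condition \cite{dekking}. The number $3$ in Theorem~\ref{thm:tm} reflects the classical autocorrelation $-1/3$ of the Thue--Morse sequence \cite{mahler}.

\section{Organization and Heuristics}

\subsection{Organization}

Section~\ref{sec:background} introduces edit paths and tilings. All upper bounds are proved in Section~\ref{sec:upper}. The proof of Theorem~\ref{thm:tm} is completed in Section~\ref{sec:tm} and uses no tilings. The proof of Theorem~\ref{thm:general} is completed in Section~\ref{sec:general}. The corollaries are derived in Section~\ref{sec:applications}, and Section~\ref{sec:open} lists some questions.

\subsection{Heuristics for the Thue--Morse word}

\noindent\textbf{Shifting in stages.} The words $\mu^n(0)$ and $\mu^n(1)$ disagree everywhere. Shifting one of them by a fraction $2^{-L}$ of its length repairs two thirds of the positions. What remains consists of copies of the original problem, $L$ levels lower. After $J$ such stages, the relative cost is about
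\[
\sum_{j<J}3^{-j}2^{-L_j}+3^{-J},\qquad\text{where}\quad\sum_{j<J}L_j\le n\,.
\]
The terms balance when $L_j\approx(J-j)\log_23$. This allows $J\approx\sqrt{2n/\log_23}$ and gives a total of order $J3^{-J}$.

\medskip
\noindent\textbf{Why nothing is better.} Under any nonzero shift, about a third of the positions of a long interval are obstructed, and the shift must make an excursion to get past them. A high excursion is expensive because of its height. A low excursion faces the same obstruction at a smaller scale. To recover the factor $J$, we must show that these two expenses add.

\section{Background material}\label{sec:background}

Throughout, $c$ and $C$ denote positive constants that depend only on the substitution and may change between occurrences.

\subsection{Edit paths}

An \textbf{edit path} for two words $w,\tilde w$ is a finite lattice path of pairs $(i,j)$ of nonnegative integers. The steps $(1,0)$ and $(0,1)$ cost $1$ each. The diagonal step from $(i,j)$ to $(i+1,j+1)$ is free, and is allowed only if $w_i=\tilde w_j$. For words of length $N$, the least cost of a path from $(0,0)$ to $(N,N)$ is $2\dE(w,\tilde w)$.

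The \textbf{shift} of the vertex $(i,j)$ is $j-i$. For a path $P$ from $(i,j)$ to $(i',j')$, put
\[
I(P):=[i,i')\cap\Z\,,\qquad\len(P):=i'-i\,,\qquad\disp(P):=|(j'-i')-(j-i)|\,.
\]
A path may consist of one vertex.

\subsection{Self-similar tilings}

Let $\sigma$ be primitive and aperiodic. Choose lengths $\ell_a\in(0,1]$ so that the letters of $\sigma(a)$ have total length $\theta\ell_a$, and let $\ell_{\min}$ be the least of them. A \textbf{tile} is an interval $[u,u+\ell_a)$ labelled $a$. Let $X$ be the set of tilings of $\R$ in which every $N$ consecutive labels form a word of $\mathcal W_N$, for all $N$. The self-similar flow is $x\mapsto x+\tau$ on $X$. The \textbf{restriction} of a tiling to an interval is the set of its tiles that meet the interval.

Let $x^{(n)}$ be obtained by subdividing each tile of $x$ labelled $a$ according to $\sigma^n(a)$, with lengths scaled by $\theta^{-n}$. Then $\omega^nx:=\theta^nx^{(n)}$ belongs to $X$.

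Primitive substitutions are linearly recurrent \cite{dhs}. For tilings this reads as follows.

\begin{fact}\label{fact:lr}
There is $C_0\ge1$ such that, for all $x,x'\in X$ and intervals $I,J$ with $|I|\ge1$ and $|J|\ge C_0|I|$, there is $\tau$ for which $I+\tau\subset J$ and the tilings $x$ and $x'+\tau$ have the same restriction to $I+\tau$.
\end{fact}

Let $\Xi$ be the set of differences between two tile endpoints of one tiling in $X$. The next fact is standard.

\begin{fact}\label{fact:meyer}
If $\theta$ is a Pisot number, then every bounded subset of $\Xi-\Xi$ is finite.
\end{fact}
\begin{proof}
Rescale the lengths to lie in $\Z[\theta]$. Every prefix of $\sigma^n(a)$ has length $\sum_jd_j\theta^j$, with the $d_j$ in a fixed finite subset of $\Z[\theta]$. So the images of $\Xi-\Xi$ under the other embeddings of $\mathbb Q(\theta)$ are bounded. Only finitely many elements of $\Z[\theta]$ satisfy a given bound in all embeddings.
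\end{proof}

Let $M_n(x,y)\subset\R$ be the complement of the union of the common tiles of $x^{(n)}$ and $y^{(n)}$. These sets decrease with $n$, and
\begin{equation}\label{eq:M}
M_n(x,z)\subset M_n(x,y)\cup M_n(y,z)\,,\qquad M_n(\omega x,\omega y)=\theta M_{n+1}(x,y)\,.
\end{equation}
The set $M_n(x,x+\alpha)$ has a density $m_n(\alpha)$ that does not depend on $x$. We use two results of Solomyak \cite[Sections 4 and 6]{solomyak}; for the second, see also \cite[Theorem 4.7]{lms}.

\begin{fact}\label{fact:spectrum}
\textup{(a)} If $\sum_nm_n(\alpha)<\infty$ for some $\alpha\ne0$, then the self-similar flow has pure discrete spectrum.

\textup{(b)} If the flow has pure discrete spectrum, then $\theta$ is a Pisot number, and $m_n(\alpha)\to0$ whenever $x$ and $x+\alpha$ have a common tile for some $x\in X$.
\end{fact}

\subsection{Merging and almost periods}

\begin{definition}
Two tilings $x,y\in X$ \textbf{merge} on a bounded interval $I$ if $|M_n(x,y)\cap I|=O(\gamma^n)$ for some $\gamma<1$. A number $\alpha\neq0$ is an \textbf{almost period} if there are $C$ and $\gamma<1$ such that $|M_n(x,x+\alpha)\cap I|\le C\gamma^n$ for all $n$, all $x\in X$ and all unit intervals $I$.
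\end{definition}

By \eqref{eq:M}, merging on $I$ is an equivalence relation, and $x,y$ merge on $I$ if and only if $\omega x,\omega y$ merge on $\theta I$. Merging depends only on the restrictions to $I$, and it passes to subintervals and finite unions. If $\alpha$ is an almost period, then so is $-\alpha$. Put $\kappa:=1/(3C_0)$.

\begin{lemma}\label{lem:local}
If $x$ and $x+\alpha$ merge on $J$ and $0<|\alpha|\le\kappa|J|$, then there is an almost period.
\end{lemma}
\begin{proof}
After applying a power of $\omega$, we may assume $|\alpha|\ge1$. Let $x'\in X$ and let $I$ be a unit interval. The set $M_n(x',x'+\alpha)\cap I$ is determined by the restriction of $x'$ to the $|\alpha|$-neighborhood of $I$, which has length at most $3|\alpha|$. By Fact~\ref{fact:lr}, this set is a translate of a subset of $M_n(x,x+\alpha)\cap J$.
\end{proof}

\begin{lemma}\label{lem:chain}
Let $\theta$ be a Pisot number, and suppose that $x^{(m)}$ and $y^{(m)}$ have a common tile endpoint. If $T$ is a tile of $x^{(m)}$ and $|M_n(x,y)\cap T|\to0$, then $x$ and $y$ merge on $T$.
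\end{lemma}
\begin{proof}
For $n\ge m$, consider a tile $T'\subset T$ of $x^{(n)}$ together with the restriction of $y^{(n)}$ to $T'$, magnified by $\theta^n$. The offsets between their endpoints lie in $\Xi-\Xi$. By Fact~\ref{fact:meyer}, only finitely many such pictures occur up to translation. In each, the proportion not covered by common tiles tends to $0$ under subdivision. Choose $n_1$ so that in all of them it is at most $1/2$ after $n_1$ subdivisions. Then $|M_{n+n_1}(x,y)\cap T|\le\frac12|M_n(x,y)\cap T|$ for all $n\ge m$.
\end{proof}

\begin{proposition}\label{prop:spectrum}
There is an almost period if and only if the self-similar flow has pure discrete spectrum.
\end{proposition}
\begin{proof}
An almost period satisfies the hypothesis of Fact~\ref{fact:spectrum}(a). Conversely, assume pure discrete spectrum, and choose $x$ and $\alpha\ne0$ so that $x$ and $x+\alpha$ have a common tile. Let $T$ be any tile of $x$. The restriction of $x$ to the $|\alpha|$-neighborhood of $T$ recurs with bounded gaps, so Fact~\ref{fact:spectrum}(b) gives $|M_n(x,x+\alpha)\cap T|\to0$. By Lemma~\ref{lem:chain}, the two tilings merge on every tile of $x$, and so on every bounded interval. Now apply Lemma~\ref{lem:local}.
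\end{proof}

\section{Upper bounds via repeated shifting}\label{sec:upper}

\subsection{The Thue--Morse substitution}

Put
\[
A:=\sqrt{2\log_23}\,,\qquad G(u):=\sqrt u\,2^{-A\sqrt u}\quad(u\ge1)\,.
\]
The last expression in the display of Theorem~\ref{thm:tm} is a constant multiple of $NG(\log_2N)$. Write $\nu_2$ for the $2$-adic valuation. Counting carries shows that, for $i\ge1$,
\begin{equation}\label{eq:carry}
t_{i-1}=t_i\quad\Longleftrightarrow\quad\nu_2(i)\text{ is odd}.
\end{equation}

\begin{proposition}\label{prop:tmupper}
For the Thue--Morse substitution, $\diam\le CNG(\log_2N)$.
\end{proposition}
\begin{proof}
Let $f_n:=2^{-n}\dE(\mu^n(0),\mu^n(1))$ and $1\le L\le n$. Cut both words into $2^L$ blocks of equal length, and pair block $i$ of $\mu^n(0)$ with block $i-1$ of $\mu^n(1)$, for $1\le i<2^L$. These blocks are $\mu^{n-L}(t_i)$ and $\mu^{n-L}(\bar t_{i-1})$. By \eqref{eq:carry}, the number of unequal pairs is at most $2^L(\frac14+\frac1{16}+\cdots)=2^L/3$. Hence
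\[
f_n\ \le\ 2^{-L}+\tfrac13f_{n-L}\,.
\]
Take $J:=\lfloor\sqrt{2n/\log_23}\rfloor-1$ and $L_j:=\lfloor(J-j)\log_23\rfloor$ for $0\le j<J$. Then $\sum_jL_j\le n$, so
\[
f_n\ \le\ \sum_{j<J}3^{-j}2^{-L_j}+3^{-J}\ \le\ (2J+1)3^{-J}\ \le\ CG(n)\,.
\]
Every word in $\mathcal W_N$ contains $\lfloor N/2^k\rfloor-1$ consecutive blocks of the form $\mu^k(0)$ or $\mu^k(1)$. Therefore $\diam\le2^{k+1}+Nf_k$. For large $N$, take $n:=\lfloor\log_2N\rfloor$ and $k:=n-\lceil A\sqrt n\rceil$. Then $2^{k+1}\le2NG(n)$, and $G(k)\le CG(n)$ because $\sqrt n-\sqrt k$ is bounded.
\end{proof}

\subsection{General substitutions}

For $x,y\in X$ and an interval $I$, consider the two words formed by the tiles of $x^{(n)}$ and of $y^{(n)}$ that are contained in $I$. Let $e_n(x,y;I)$ be $|I|$ minus the largest total tile length of a common subsequence. This quantity is nonincreasing in $n$ and subadditive under partitions of $I$. Discarding tiles at the ends of $I$ gives
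\begin{align}
e_n(x,y;I)\ &\le\ e_n(x,y+\tau;I)+|\tau|+\theta^{-n},\label{eq:approach}\\
e_n(x,y;I)\ &\le\ |M_n(x,y)\cap I|+2\theta^{-n}.\label{eq:follow}
\end{align}
These are the two halves of the approach-and-follow method of \cite{bprot}. Suppose that $w,\tilde w\in\mathcal W_N$ begin at the origin in $x,y$ respectively, and let $R\le N$ be the smaller of their total tile lengths. Counting the omitted letters of the word with length $R$ gives
\begin{equation}\label{eq:words}
\dE(w,\tilde w)\ \le\ e_0(x,y;[0,R))/\ell_{\min}\,.
\end{equation}

\begin{proposition}\label{prop:power}
If there is an almost period, then $\diam=O(N^{1-c})$.
\end{proposition}
\begin{proof}
Let $\alpha>0$ be an almost period, with rate $\gamma$. Put $m:=\lceil\log_\theta N\rceil$ and $m':=\lceil m/2\rceil$, and let $w,\tilde w\in\mathcal W_N$. The set $\omega^mX$ is translation invariant. By Fact~\ref{fact:lr}, after exchanging the words if necessary, they begin at the origin in $x$ and $x+s$ for some $x\in\omega^mX$ and $0\le s\le CN$. The greedy algorithm gives
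\[
s=\sum_{k=m'}^md_k\theta^k\alpha+s'\,,\qquad d_k\in[0,C]\cap\Z\,,\quad0\le s'<\theta^{m'}\alpha\,.
\]
For $k\le m$, every translate $x'$ of $x$ lies in $\omega^kX$. So \eqref{eq:M} yields
\[
|M_0(x',x'+\theta^k\alpha)\cap[0,N)|\ \le\ C\gamma^k(N+\theta^k)\ \le\ C\gamma^kN\,.
\]
Summing, we get $|M_0(x,x+s-s')\cap[0,N)|\le C\gamma^{m'}N$. Now \eqref{eq:approach}--\eqref{eq:words} give $\dE(w,\tilde w)\le C(\theta^{m'}+\gamma^{m'}N)$.
\end{proof}

\begin{proposition}\label{prop:upper}
We always have $\diam=O(N\log\log N/\log N)$. If $\theta$ is a Pisot number, then $\diam=O(Ne^{-c\sqrt{\log N}})$.
\end{proposition}
\begin{proof}
Let $f(n)\le1$ be the supremum of $e_n(x,y;T)/|T|$ over $x,y\in X$ and tiles $T$ of $x$. In \eqref{eq:words}, take the tilings to be $\omega^kx$ and $\omega^ky$, and cut $[0,R)$ along the tiles of $x$ magnified by $\theta^k$. This gives $\diam\le C(\theta^k+Nf(k))$. We choose $k=\lfloor\frac12\log_\theta N\rfloor$, so it remains to bound $f$.

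Fix $x,y,T$ and $L\ge1$. Each letter recurs with bounded gaps. So for every tile $T'\subset T$ of $x^{(L)}$, there is $\tau(T')$ with $|\tau(T')|\le C\theta^{-L}$ such that $T'$ is a tile of $(y+\tau(T'))^{(L)}$. By rescaling, we also have $e_{n+L}(x,y+\tau;T')\le f(n)|T'|$ for every $\tau$.

Suppose that $\theta$ is a Pisot number. The differences of the numbers $\theta^L\tau(T')$ lie in $\Xi-\Xi$, so these numbers take boundedly many values. One value $\tau$ therefore serves tiles of total length at least $c|T|$. By \eqref{eq:approach} and subadditivity,
\[
f(n+L)\ \le\ C\theta^{-L}+(1-c)f(n)\,.
\]
Iteration gives $f(k)\le C\theta^{-L}+(1-c)^{\lfloor k/L\rfloor}$, and we take $L=\lceil\sqrt k\rceil$.

For general $\theta$, let $\eta\in(0,1]$. There is $\tau$ such that $|\tau(T')-\tau|\le\eta\theta^{-L}$ for tiles $T'$ of total length at least $c\eta|T|$. For these tiles, \eqref{eq:approach} gives $e_{n+L}(x,y+\tau;T')\le C(\eta+\theta^{-n})|T'|$. Hence
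\[
f(n+L)\ \le\ f(n)+C\theta^{-L}-c\eta\bigl(f(n)-C\eta-C\theta^{-n}\bigr)\,.
\]
Given $\eps\le1/2$, let $\eta$ be a small constant multiple of $\eps$, and let $L$ be a large constant multiple of $\log(1/\eps)$, rounded up. Then $f(n+L)\le f(n)-c\eps^2$ whenever $n\ge L$ and $f(n)>\eps$. So $f$ falls from $2\eps$ to $\eps$ within $O(\eps^{-1}\log(1/\eps))$ levels. Summing over dyadic $\eps$ gives $f(k)=O(\log k/k)$.
\end{proof}

\section{Lower bound for the Thue--Morse word}\label{sec:tm}

All paths in this section are edit paths for $t$ and $\bar t$. Thus a diagonal step from $(i,i+s)$ is forbidden when $t_i=t_{i+s}$.

\subsection{Two useful lemmas}

The first lemma selects an evenly spread set of forbidden positions.

\begin{lemma}\label{lem:Z}
Let $k\ge1$ and let $s$ be an odd multiple of $2^{k-1}$. There is a set $Z$ of integers $i\ge\max\{0,-s\}$, all satisfying $t_i=t_{i+s}$, such that
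\begin{equation}\label{eq:Z}
\bigl|\,3|Z\cap I|-|I|\,\bigr|\ \le\ \eta|I|+5\cdot2^k/\eta
\end{equation}
for every interval of integers $I\subset[\max\{0,-s\},\infty)$ and every $\eta\in(0,1]$.
\end{lemma}
\begin{proof}
Write $q:=2^{k-1}$ and $s=qm$. By the digit-sum formula, $t_i=t_{i+s}$ if and only if $t_p=t_{p+m}$, where $p=\lfloor i/q\rfloor$. Consider the blocks $[2qd,2q(d+1))$ with $d\ge0$ and $2d+m\ge0$. Call such a block \emph{active} if $\nu_2(d+\frac{m+1}2)$ is even. For an active block, \eqref{eq:carry} gives $t_{2d+m}=t_{2d+m+1}$, while $t_{2d}\ne t_{2d+1}$. So $t_i=t_{i+s}$ holds on exactly one half of the block. Let $Z$ be the union of these halves.

Among $B\ge1$ consecutive positive integers, the number with even valuation is $\sum_{j\ge0}(-1)^jN_j$, where $N_j$ counts the multiples of $2^j$. Compare this with $\sum_{j\ge0}(-1)^jB/2^j=2B/3$, and let $2^{J-1}\le B<2^J$. The terms with $1\le j<J$ differ by at most $1$ each. Both tails from $J$ onward lie in $(-1)^J[0,1]$. So the two sums differ by at most $J\le2\sqrt B$.

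Put $v:=|I|/2^k$. The interval $I$ consists of $B\le v$ whole blocks and at most two partial blocks. The whole blocks contribute at most $3\cdot2^k\sqrt v$ to the left side of \eqref{eq:Z}, and each partial block contributes at most $2^k$. Finally, $2+3\sqrt v\le\eta v+5/\eta$.
\end{proof}

The second lemma contains the property of $G$ that we need. First note that $\phi:=-\log_2G$ satisfies
\begin{equation}\label{eq:phi}
\phi'(u)\ =\ \frac A{2\sqrt u}-\frac1{2u\log2}\ \ge\ \frac1{6\sqrt u}\qquad(u\ge1)\,.
\end{equation}
In particular, $G$ is strictly decreasing.

\begin{lemma}\label{lem:G}
There is a constant $C_*$ with the following property. If $1\le j<k$ are integers and $R:=G(j)/G(k-\frac12)<3$, then
\[
2^{k-j}\,G(k-\tfrac12)\,\frac{3-R}{R-1}\ \le\ C_*\,.
\]
\end{lemma}
\begin{proof}
Since $R>1$, we may assume that $k$ is large. Put $v:=k-\frac12$ and $L:=v-j\ge\frac12$. By \eqref{eq:phi}, $\log_2R\ge L/(6\sqrt v)$. This gives $R-1\ge c/\sqrt v$ and $L\le10\sqrt v$. Consequently $\phi'=A/(2\sqrt v)+O(1/v)$ on $[j,v]$, and integration yields
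\[
L\ =\ \frac{2\sqrt v}A\log_2R+O(1)\ =\ A\sqrt v\,\log_3R+O(1)\,.
\]
With $z:=\sqrt v\,(1-\log_3R)>0$, we obtain $2^{k-j}G(v)\le C\sqrt v\,2^{-Az}$.

If $R\ge2$, then $(3-R)/(R-1)\le Cz/\sqrt v$, so the expression in the lemma is at most $Cz2^{-Az}$. If $R<2$, then $z\ge\sqrt v/3$, so it is at most $Cv2^{-A\sqrt v/3}$. Both are bounded.
\end{proof}

\subsection{Confined paths and excursions}

A path is \textbf{$k$-confined} if none of its vertices has shift divisible by $2^k$. An \textbf{excursion from $s$} is a path with at least two steps that has shift $s$ at its two endpoints and at no other vertex. Its \textbf{height} is the largest distance from its shift to $s$.

For a constant $c_0\in(0,1]$, define $g_k:=c_0G(k)$ and $\beta_1:=20g_1$, and for $k\ge2$ define
\[
g_k^+:=c_0G(k-\tfrac12)\,,\qquad\eta_k:=1-g_k/g_k^+\,,\qquad\beta_k:=\beta_{k-1}+6g_k^+/\eta_k\,.
\]
By \eqref{eq:phi}, $\eta_k\ge c/\sqrt k$, so $\sum_kG(k-\frac12)/\eta_k$ converges. Fix $c_0$ so small that
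\begin{equation}\label{eq:c0}
20c_0C_*\le1\,,\qquad g_k\le\tfrac12\quad\text{and}\quad\beta_k\le\tfrac18\quad\text{for all }k\,.
\end{equation}

\begin{proposition}\label{prop:confined}
For every $k\ge1$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every $k$-confined path $P$ satisfies $\cost(P)\ge\disp(P)+g_k\len(P)-\beta_k2^k$.
\item Every excursion $E$ from a multiple of $2^k$, with height in $[2^{k-1},2^k)$, satisfies
\[
\cost(E)\ \ge\ 2^{k-1}+g_k\len(E)\,.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
We first derive (b) from (a) for the same $k$. Let $E$ have height $h$. Its first and last steps have total cost $2$ and total length $1$. Remove them, and cut the remainder at a vertex where the height is attained. This produces two $k$-confined paths, each with displacement $h-1$. By (a) and \eqref{eq:c0},
\[
\cost(E)\ \ge\ 2h+g_k(\len(E)-1)-2\beta_k2^k\ \ge\ 2^{k-1}+g_k\len(E)\,.
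\]

We prove (a) by induction. A $1$-confined path has constant odd shift, so all its steps are diagonal and $I(P)$ avoids the corresponding set $Z$. Then \eqref{eq:Z} with $\eta=1/2$ gives $\len(P)\le40$, which is (a).

Let $k\ge2$, and assume (a) and (b) for smaller indices. The shift of $P$ stays strictly between two consecutive multiples of $2^k$. Let $s$ be their midpoint. If the shift never equals $s$, then $P$ is $(k-1)$-confined and we are done. Otherwise write $P=P_1QP_2$, where $Q$ runs from the first to the last vertex with shift $s$. Take $Z$ from Lemma~\ref{lem:Z}. Since $Q$ starts at shift $s$, the bound \eqref{eq:Z} applies to all subintervals of $I(Q)$.

\medskip
\noindent\textbf{Claim.} Every excursion $E$ from $s$ in $Q$ satisfies $\cost(E)\ge3g_k^+|Z\cap I(E)|$.

\smallskip
The height of $E$ lies in $[2^{j-1},2^j)$ for some $j<k$, and $2^j$ divides $s$. Put $\ell:=\len(E)$, $z:=|Z\cap I(E)|$ and $R:=g_j/g_k^+>1$. By (b),
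\begin{equation}\label{eq:exc}
\cost(E)\ \ge\ 2^{j-1}+g_k^+R\ell\,.
\end{equation}
As $z\le\ell$, this proves the claim if $R\ge3$. If $R<3$, then
\begin{equation}\label{eq:interpolate}
3z\ \le\ R\ell+10\cdot2^k\,\frac{3-R}{R-1}\,.
\end{equation}
For $R\le2$, this follows from \eqref{eq:Z} with $\eta=R-1$. For $2<R<3$, it follows by averaging the bounds $3z\le3\ell$ and $3z\le2\ell+5\cdot2^k$ with weights $R-2$ and $3-R$. Multiply \eqref{eq:interpolate} by $g_k^+$. By Lemma~\ref{lem:G} and \eqref{eq:c0}, the last term becomes at most $10c_0C_*2^j\le2^{j-1}$. The claim now follows from \eqref{eq:exc}.

\medskip
\noindent\textbf{Summing the costs.} The path $Q$ is a concatenation of excursions from $s$ and diagonal steps with shift $s$. No such diagonal step starts at a position in $Z$. So the claim and \eqref{eq:Z}, with $\eta=\eta_k$, give
\[
\cost(Q)\ \ge\ 3g_k^+|Z\cap I(Q)|\ \ge\ g_k\len(Q)-5\cdot2^kg_k^+/\eta_k\,.
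\]
If $P_i$ has any steps, remove the one adjacent to $Q$. That step has cost $1$, displacement $1$ and length at most $1$, and what remains is $(k-1)$-confined. Hence, whether or not $P_i$ has steps,
\[
\cost(P_i)\ \ge\ \disp(P_i)+g_k\len(P_i)-g_k-\beta_{k-1}2^{k-1}\qquad(i=1,2)\,.
\]
Add the three bounds. Since $\disp(P)\le\disp(P_1)+\disp(P_2)$ and $2g_k\le2^kg_k^+/\eta_k$, we obtain (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tm}}

No diagonal step has shift $0$, so every path from $(0,0)$ to $(N,N)$ is a concatenation of excursions from $0$. Their heights are at most $N$. By Proposition~\ref{prop:confined}(b), each of them costs at least $c_0G(\log_2N+1)$ times its length. Therefore
\[
2\,\dE\bigl(t[0,N),\bar t[0,N)\bigr)\ \ge\ c_0NG(\log_2N+1)\ \ge\ cNG(\log_2N)\,.
\]
Both prefixes belong to $\mathcal W_N$, so Proposition~\ref{prop:tmupper} completes the proof.\qed

\section{Lower bounds without pure discrete spectrum}\label{sec:general}

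Until Section~\ref{sec:conclusion}, we assume that there is no almost period. Lemma~\ref{lem:local} and transitivity then give a uniqueness property:
\begin{equation}\label{eq:unique}
\text{if $x$ merges with both $y+\tau$ and $y+\tau'$ on $J$, and $|\tau-\tau'|\le\kappa|J|$, then $\tau=\tau'$.}
\end{equation}
Put $b:=\kappa/10$ and $B(u,r):=[u-r,u+r]$. The \textbf{triple} of this ball is $B(u,3r)$. The following balls take the place of the forbidden positions of Section~\ref{sec:tm}.

\begin{definition}
For $j\in\{1,2,3\}$, the ball $B(u,r)$ is \textbf{$j$-separating} for $(x,y)$ if there is no $\tau$ with $|\tau|\le jbr$ such that $x$ and $y+\tau$ merge on it.
\end{definition}

This notion is preserved under rescaling by $\omega$. A $(j+1)$-separating ball of radius $r$ for $(x,y)$ is $j$-separating for $(x,y+\tau)$ whenever $|\tau|\le br$.

\subsection{The edge of a merging interval}

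Let $S(x,y)$ be the closed set of points that have no neighborhood on which $x$ and $y$ merge. The two tilings merge on every compact interval that avoids $S(x,y)$. Call $(x,y)$ an \textbf{edge pair} if $S(x,y)$ contains $0$ and avoids $(-3,0)$ or $(0,3)$.

\begin{lemma}\label{lem:finite}
\textup{(a)} There are $C_1$, $\gamma<1$ and $n_0$ such that, whenever $x,y\in X$ merge on a tile $T$ of $x$, we have $|M_n(x,y)\cap T|\le C_1\gamma^n|T|$ for all $n$, and $x^{(n_0)},y^{(n_0)}$ have a common tile.

\textup{(b)} Edge pairs have only finitely many restrictions to $[-1,1]$.
\end{lemma}
\begin{proof}
Fix $T$. The restriction of $y$ to $T$ spells one of finitely many words. For each word, the positions that give merging on $T$ form a bounded set, which is $\kappa|T|$-separated by \eqref{eq:unique}. So, up to translation, there are finitely many possibilities for $T$ together with this restriction. This proves (a).

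For (b), consider edge pairs for which $S$ avoids $(-3,0)$; the other case is symmetric. Such a pair merges on the tile of $x$ containing $-3/2$. By the first paragraph, its restriction to $[-3,3]$ has finitely many possibilities up to a common translation of the two tilings. Suppose that the restriction of one such pair $(x',y')$ is the translate by $\tau\ne0$ of the restriction of another pair $(x,y)$. Then $|\tau|\le1$, and by symmetry we may assume $\tau<0$. As $0\in S(x,y)$, we get $\tau\in S(x',y')\cap(-3,0)$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:edge}
For every $\eps\in(0,1)$ there is $\delta_*\in(0,1)$ with the following property. Every edge pair has finitely many $3$-separating balls, with radii $r_i\ge\delta_*$ and disjoint triples inside $[-1,1]$, such that
\[
\sum_ir_i^{1-\eps}\ \ge\ 36\,\theta\,.
\]
If $\theta$ is a Pisot number, one may take $\delta_*=e^{-C/\eps}$.
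\end{lemma}
\begin{proof}
Whether a ball is separating depends only on the restrictions to its triple. By Lemma~\ref{lem:finite}(b), it suffices to treat one edge pair $(x,y)$. Put $S:=S(x,y)\cap[-\frac12,\frac12]$. For $\delta=\theta^{-m}\le1/10$, let $U_\delta$ be a maximal subset of $S$ with pairwise distances greater than $6\delta$. The closed $\delta$-neighborhood $S_\delta$ of $S$ satisfies $|S_\delta|\le14\delta\,\#U_\delta$.

\medskip
\noindent\textbf{Step 1: $S$ is large.} Consider the tiles of $x^{(m)}$ that meet $[-\frac14,\frac14]$. Each either lies in $S_\delta$, or is an interval on which $x$ and $y$ merge. Lemma~\ref{lem:finite}(a), applied to $\omega^mx$ and $\omega^my$, gives
\begin{equation}\label{eq:box}
\bigl|M_{2m}(x,y)\cap[-\tfrac14,\tfrac14]\bigr|\ \le\ |S_\delta|+C_1\gamma^m\,.
\end{equation}
Since $0\in S$, the left side does not decay exponentially in $m$. So $\delta^{-\eps}|S_\delta|$ is unbounded, and we can fix $\delta$ with
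\begin{equation}\label{eq:delta}
\delta^{1-\eps}\,\#U_\delta\ \ge\ 14\cdot36\,\theta\,.
\end{equation}

Suppose that $\theta$ is a Pisot number. An edge pair merges on some tile of $x$, so $x^{(n_0)}$ and $y^{(n_0)}$ have a common endpoint. If $|S|=0$, then the right side of \eqref{eq:box} tends to $0$. Lemma~\ref{lem:chain}, applied to small tiles near $0$, then contradicts $0\in S$. Hence $14\delta\,\#U_\delta\ge|S|>0$ for every $\delta$, and \eqref{eq:delta} holds for some $\delta\ge e^{-C/\eps}$.

\medskip
\noindent\textbf{Step 2: choosing the balls.} Let $u\in U_\delta$. If $B(u,\delta)$ is $3$-separating, select it. Otherwise $x$ merges with $y+\tau$ on $B(u,\delta)$ for some $|\tau|\le3b\delta$, and $\tau\ne0$ because $u\in S$. Put $\delta':=|\tau|/(4b)\le3\delta/4$. If $|\tau'|\le3b\delta'$, then $0<|\tau-\tau'|\le7b\delta'$. So \eqref{eq:unique} shows that every ball of radius $\delta'$ inside $B(u,\delta)$ is $3$-separating. Select at least $\delta/(14\delta')$ of these balls, with centers $7\delta'$ apart in $B(u,\delta/4)$.

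In both cases the selected triples are disjoint and lie in $B(u,3\delta)$, and the selected radii contribute at least $\delta^{1-\eps}/14$ to the sum. The balls $B(u,3\delta)$ are disjoint and lie in $[-1,1]$. So \eqref{eq:delta} gives the required inequality, and we let $\delta_*$ be the least radius used.

It remains to bound $\delta'$ from below in the Pisot case. The ball $B(u,\delta)$ contains a tile of $x^{(m)}$. By Lemma~\ref{lem:finite}(a), $x^{(m+n_0)}$ has a common endpoint with $y^{(m+n_0)}+\tau$. It also has one with $y^{(m+n_0)}$. Thus $\theta^{m+n_0}\tau$ is a nonzero element of $\Xi-\Xi$, and Fact~\ref{fact:meyer} gives $\delta'\ge c\delta$.
\end{proof}

\subsection{Passing to smaller scales}

The next lemma is the main step. It replaces one separating ball by many smaller ones, with room to spare for a change of shift.

\begin{lemma}\label{lem:split}
For every $\eps\in(0,1)$ there is $\rho\in(0,1)$ with the following property. Let $B(u,r)$ be $1$-separating for $(x,y)$, with $r\le1$. Then there are $2$-separating balls for $(x,y)$, with radii $r_i\in[\rho r,2r/3]$ and disjoint triples inside $B(u,3r)$, such that
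\[
\sum_ir_i^{1-\eps}\ \ge\ r^{1-\eps}\,.
\]
If $\theta$ is a Pisot number, one may take $\rho=e^{-C/\eps}$.
\end{lemma}
\begin{proof}
Take $\delta_*$ from Lemma~\ref{lem:edge}, and put
\[
\rho_1:=36^{-1/\eps},\qquad Q:=\Bigl\lceil\frac{6\theta}{\delta_*\rho_1}\Bigr\rceil,\qquad\lambda:=\frac rQ\,,\qquad\rho:=\frac2{3Q}\,.
\]
The $2Q-1$ balls $B(u+i\lambda,\lambda)$ with $|i|<Q$ have union $B(u,r)$. Suppose that at least $Q$ of them are $2$-separating. Then one residue class modulo $7$ supplies at least $Q/7$ such balls with disjoint triples. These suffice, because $Q^\eps\ge7$.

We may therefore assume that on at least $Q$ of the balls, $x$ merges with $y+\tau$ for some $|\tau|\le2b\lambda$. Group these balls into maximal runs of consecutive indices, and let $J$ denote the union of a run. Then $2\lambda\le|J|\le2r$ and $\sum_J|J|\ge r$. Consecutive balls overlap in length $\lambda$, so by \eqref{eq:unique} one value $\tau_J$ serves the whole run. Thus $x$ and $y+\tau_J$ merge on $J$.

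Since $B(u,r)$ is $1$-separating and $|\tau_J|\le br$, no run contains all the balls. So each run is next to a $2$-separating ball, and that ball must meet $S(x,y+\tau_J)$. This yields a point
\[
u_J\in S(x,y+\tau_J)\cap B(u,r)\,,
\]
within distance $\lambda$ of $J$, which is an endpoint of an open interval of length $|J|$ that avoids $S(x,y+\tau_J)$. The ball $B(u_J,2|J|)$ contains $J$. By the Vitali covering lemma, there is a family $\mathcal J$ of runs for which these balls are disjoint and $\sum_{J\in\mathcal J}12|J|\ge r$.

It is now enough to find, for each $J\in\mathcal J$, balls of the required kind with disjoint triples in $B(u_J,|J|)\subset B(u,3r)$ and
\begin{equation}\label{eq:goal}
\sum_ir_i^{1-\eps}\ \ge\ 12|J|\,r^{-\eps}.
\end{equation}

\medskip
\noindent\textbf{Case 1:} $|J|\le\rho_1r$. Use the single ball $B(u_J,r')$ with $r':=|J|/3\ge2\lambda/3$. The choice of $\rho_1$ gives \eqref{eq:goal}. Suppose that $x$ merges with $y+\tau$ on this ball, with $|\tau|\le2br'$. The ball has a subinterval of length $r'/2$ on which $x$ also merges with $y+\tau_J$, and $|\tau-\tau_J|\le5br'=\kappa r'/2$. Then \eqref{eq:unique} gives $\tau=\tau_J$, contrary to the choice of $u_J$. So the ball is $2$-separating.

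\medskip
\noindent\textbf{Case 2:} $|J|>\rho_1r$. Choose $m\ge1$ with $3\le\theta^m|J|<3\theta$. The tilings $\omega^m(x-u_J)$ and $\omega^m(y+\tau_J-u_J)$ form an edge pair. Scaling back the balls of Lemma~\ref{lem:edge}, we obtain $3$-separating balls for $(x,y+\tau_J)$ with disjoint triples in $B(u_J,|J|/3)$. Their radii satisfy
\[
r_i\ \ge\ \delta_*\theta^{-m}\ \ge\ \frac{\delta_*\rho_1r}{3\theta}\ \ge\ 2\lambda\,.
\]
Thus $|\tau_J|\le br_i$, and the balls are $2$-separating for $(x,y)$. Since $\theta^{-m}\le r$, we also have $\sum_ir_i^{1-\eps}\ge36\theta\cdot\theta^{-m}r^{-\eps}$, which implies \eqref{eq:goal}.

\medskip
In both cases the radii lie between $2\lambda/3=\rho r$ and $|J|/3\le2r/3$.
\end{proof}

\subsection{Counting intervals that are not clean}

\begin{proposition}\label{prop:lower}
There are $c>0$ and $N_0$ such that, for all $N\ge N_0$ and $\eps\in(0,1)$, with $\rho$ as in Lemma~\ref{lem:split},
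\[
\diam\ \ge\ c\rho N^{1-\eps}.
\]
\end{proposition}
\begin{proof}
Take any $x\in X$ and put $y:=x+3b$. By \eqref{eq:unique}, $B(0,1)$ is $2$-separating for $(x,y)$. Let $n$ be the largest integer with $\theta^n\le\ell_{\min}N/10$, and put $h:=\theta^{-n}\asymp1/N$. Read words $w,\tilde w\in\mathcal W_N$ from $x^{(n)},y^{(n)}$, starting with the tiles that contain $-4$. Both words cover $[-4,4]$. Let $p_i$ and $\tilde p_j$ be the successive endpoints of their tiles.

Put $\Delta:=\dE(w,\tilde w)$ and fix an edit path from $(0,0)$ to $(N,N)$ of cost $2\Delta$. For each nondiagonal step, starting at $(i,j)$ say, place a \emph{mark} at $p_i$. Marks are counted with multiplicity, so there are $2\Delta$ of them. For $u\in[p_i,p_{i+1})$, put $s(u):=p_i-\tilde p_j$, where $(i,j)$ is the last vertex of the path with first coordinate $i$.

The difference $p_i-\tilde p_j$ is unchanged by a diagonal step, and changes by at most $h$ in any other step. This has two consequences for $u\le u'$ in $[-3,3]$.
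\begin{enumerate}[label=(\roman*)]
\item If $[u-h,u']$ contains $K$ marks, then $|s(u)-s(u')|\le Kh$.
\item If $[u-h,u']$ contains no mark, then $[u,u']$ is clean: every tile of $x^{(n)}$ that meets it is a tile of $y^{(n)}+s(u)$. In particular, $x$ and $y+s(u)$ merge on $[u,u']$.
\end{enumerate}

\noindent\textbf{Claim.} Suppose that $h\le r\le1$, that $B(u,3r)\subset[-3,3]$, and that $B(u,r)$ is $1$-separating for $(x,y+s(u))$. Then the number $K$ of marks in $B(u,3r)$ is at least $b\rho(r/h)^{1-\eps}$.

\smallskip
We use induction on $\lfloor\log_{3/2}(r/h)\rfloor$. By (i) and (ii), we have $K\ge1$, which suffices if $r\le h/\rho$. The claim is also clear if $Kh\ge b\rho r$. In the remaining case, apply Lemma~\ref{lem:split} to $(x,y+s(u))$. It gives $2$-separating balls $B(u_i,r_i)$ with $h<r_i\le2r/3$. By (i),
\[
|s(u_i)-s(u)|\ \le\ Kh\ <\ b\rho r\ \le\ br_i\,.
\]
So $B(u_i,r_i)$ is $1$-separating for $(x,y+s(u_i))$. The triples are disjoint, and the induction hypothesis gives
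\[
K\ \ge\ b\rho\sum_i(r_i/h)^{1-\eps}\ \ge\ b\rho(r/h)^{1-\eps}.
\]
This proves the claim.

Since $|p_0-\tilde p_0|\le h$, we have $|s(0)|\le(2\Delta+1)h$. If $|s(0)|>b$, then $\Delta\ge cN$ for large $N$. Otherwise $B(0,1)$ is $1$-separating for $(x,y+s(0))$, and the claim gives $2\Delta\ge b\rho h^{\eps-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{sec:conclusion}

Part (a) follows from Propositions~\ref{prop:spectrum} and~\ref{prop:power}. Proposition~\ref{prop:upper} gives (d) and the upper bound in (c).

If the spectrum is not pure discrete, then there is no almost period, and Proposition~\ref{prop:lower} applies. Letting $N\to\infty$ and then $\eps\downarrow0$ proves (b). If $\theta$ is a Pisot number, the same proposition gives
\[
\diam\ \ge\ cN\exp(-C/\eps-\eps\log N)\,.
\]
The choice $\eps=(\log N)^{-1/2}$ gives the lower bound in (c).\qed

\section{Applications}\label{sec:applications}

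\subsection{Linear recurrences}

The following argument for excluding recurrences is a known one; see, e.g., \cite{gp}. We use the theorem of Chudnovsky--Chudnovsky, Katz and Andr\'e on $G$-functions \cite[Section 3]{andre}. It applies to a power series with integer coefficients and positive radius of convergence that satisfies a nontrivial linear differential equation with polynomial coefficients. It states that the minimal such equation has only regular singular points, with rational exponents.

\begin{proof}[Proof of Corollary~\ref{cor:holonomic}]
Put $F(z):=\sum_n(2^n-a(n))z^n$. By Theorem~\ref{thm:tm}, $F$ has radius of convergence $1/2$, and each of its derivatives is bounded on $[0,1/2)$.

If $a(n)$ satisfied a recurrence, the theorem just quoted would apply to $F$. For small $v>0$, the value $F(\frac12-v)$ would be a finite sum of terms $v^\alpha(\log v)^jH(v)$, with $\alpha$ rational and $H$ holomorphic at $0$. Expand this sum into distinct monomials $v^\alpha(\log v)^j$. Suppose that some of them are not nonnegative integer powers of $v$. Among these, the one with least $\alpha$, and then greatest $j$, makes a high derivative unbounded as $v\downarrow0$. So there are none, and $F$ is holomorphic at $1/2$. As the coefficients of $F$ are nonnegative, this contradicts Pringsheim's theorem.

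The last assertion holds because the coefficients of an algebraic series satisfy such a recurrence.
\end{proof}

\subsection{Substitution subshifts}

\begin{proof}[Proof of Corollary~\ref{cor:subshift}]
Under either hypothesis, $\theta$ is a Pisot number. A subshift has pure discrete spectrum exactly when its suspension under a constant roof does. For constant length, this suspension is the self-similar flow. Under the second hypothesis, Clark and Sadun \cite{cs} proved that all choices of tile lengths give conjugate flows, up to a constant rescaling of time. In both cases the result follows from Theorem~\ref{thm:general}(a) and (c).
\end{proof}

\section{Open problems}\label{sec:open}

\noindent\textbf{The constant in Berstel's problem.} Does $(2^n-a(n))/(2^nG(n))$ converge? Our upper and lower constants are far apart.

\medskip
\noindent\textbf{Non-Pisot substitutions.} When $\theta$ is not a Pisot number, Theorem~\ref{thm:general} places the diameter between $N^{1-o(1)}$ and $O(N\log\log N/\log N)$, and we have not determined its order. If $\theta$ has another Galois conjugate of modulus greater than $1$, is the diameter at least $N/(\log N)^C$ for some $C$?

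\medskip
\noindent\textbf{The discrete case.} In the setting of Theorem~\ref{thm:general}(a), does $\log\diam/\log N$ converge, and can the limit be computed from $\sigma$?

\end{document}
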